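# Radiative Majorogenesis: TeV-scale Majoron dark matter from the seesaw couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimal singlet Majoron model has been considered unable to create TeV-scale Majoron dark matter. We show that it can. A heavy third right-handed neutrino induces, at one loop, both the mass of the radial partner of the Majoron and its coupling to the Higgs doublet. The ratio of the two is independent of the symmetry-breaking scale, while every Majoron decay amplitude is suppressed by that scale. We obtain the relic abundance and the lifetime in closed form for two histories that follow low-scale inflation. Thermal production gives viable masses up to 10 TeV, although above the top threshold it needs a tuned, metastable vacuum. If the radial mode temporarily dominates the universe, masses of 1–5 TeV are obtained in a stable vacuum, with both singlet quartic couplings vanishing at the Planck scale. All our examples have lifetimes above $5\times10^{28}$ s. For this lifetime and a sub-Planckian decay constant, no production mechanism can go beyond about 12 TeV.

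## 1 Introduction

Dark matter (DM), with abundance $\Omega h^2=0.12$ [1], and neutrino masses both require physics beyond the Standard Model (SM). The singlet Majoron model [2] connects them. A complex scalar breaks lepton number and gives mass to the right-handed (RH) neutrinos of the type-I seesaw [3]. Its phase, the Majoron, is a DM candidate once a soft breaking term makes it massive [4].

Abe, Hamada, Ohata, Suzuki and Yoshioka [5] studied the creation of a TeV-scale Majoron, which they named Majorogenesis. They concluded that neither freeze-out nor freeze-in works in the minimal model. They proposed three extensions: explicit Majorana masses, an independent Higgs portal coupling, and an inflaton coupling to RH neutrinos. Their decay constant of $10^{15}$ GeV gives a lifetime of at most about $10^{25}$ s at 1 TeV. Gamma-ray limits on decaying DM reach $(1\text{–}5)\times10^{28}$ s for a wide range of channels [6].

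Later work has either added interactions or considered lighter Majorons. Abe, Toma and Yoshioka [7] computed the production of a stable pseudo Nambu–Goldstone boson from its radial partner, with free quartic couplings. Higher-dimensional operators that break lepton number allow keV–GeV masses [8]. For the minimal model, Akita, Hamaguchi, Kitagawa and Yokoyama [9] found an upper limit of order 10 MeV unless the misalignment angle is tuned. They assume two RH neutrinos, a radial mode heavier than the reheating temperature, and a Majoron that starts to oscillate after reheating. Related studies of the high-scale seesaw also concern light Majorons [10].

In this paper we keep the Lagrangian of the reference model of Ref. [5], with three RH neutrinos, and include its one-loop potential. Majoron decays force only two RH neutrinos to be light. The third can be very heavy, and its loop then supplies the missing production channel. We treat two scenarios: (I) the radial mode is produced thermally, and (II) it temporarily dominates the universe. Both reach the TeV scale without the extensions of Ref. [5], and with lifetimes more than three orders of magnitude longer. The masses exceed the limit of Ref. [9] by five to six orders of magnitude, because the three assumptions listed above do not hold here.

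Several ingredients are known. RH neutrino loops generate the Higgs potential in Refs. [11], and a Majoron–Higgs coupling in a model with explicit breaking [12]. Quartic couplings that vanish at the Planck scale were discussed in Refs. [13]. Our two yields follow the freeze-in [14] and modulus-decay [15] mechanisms, and have counterparts in Ref. [7]. The new step is to calculate the production couplings from the seesaw sector and to show that they are large enough, although the same Yukawa coupling makes the Majoron decay.

Section 2 derives the loop-induced couplings and the Majoron lifetime. Section 3 gives the relic abundance and viable parameters in each scenario. Section 4 summarizes the results and their limitations.

## 2 Majoron Dark Matter

### 2.1 The model

The model contains a singlet $\Phi$ of lepton number $-2$ and three RH neutrinos:

$$
\mathcal L\supset-\frac{f_i}{2}\Phi\,\overline{\nu^c_{Ri}}\nu_{Ri}-Y_{\alpha i}\overline{L_\alpha}\tilde H\nu_{Ri}+\text{h.c.},\tag{1}
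$$

$$
V=V_H(H)-\frac{\mu_\Phi^2}{2}|\Phi|^2+\frac{\lambda_\Phi}{2}|\Phi|^4-\frac{m_\chi^2}{4}(\Phi^2+\Phi^{*2}).\tag{2}
$$

We write $\Phi=(v_\phi+\phi)e^{i\chi/v_\phi}/\sqrt2$, where $\chi$ is the Majoron and $\phi$ is the radial mode. The heavy neutrinos $N_i$ have masses $M_i=f_iv_\phi/\sqrt2$. We define $y_i^2=(Y^\dagger Y)_{ii}$ and take

$$
m_\chi<M_1=M_2\equiv M\ll M_3 .
$$

The operator $|H|^2|\Phi|^2$ is absent from Eq. (2). It is renormalized by the couplings in Eq. (1), so it can be absent at only one scale $\Lambda$. We choose the reduced Planck mass, $\Lambda=M_P=2.435\times10^{18}$ GeV. The results depend logarithmically on this choice. As in Ref. [5], we keep only renormalizable operators.

The loop is dominated by $N_3$. Set $x=2|\Phi|^2/v_\phi^2$. To first order in $|H|^2$, the seesaw matrix gives $N_3$ the squared mass $\mathcal M^2=M_3^2x+2y_3^2|H|^2$. Its contribution to the $\overline{\rm MS}$ potential at the scale $\Lambda$ is [16]

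$$
V_1=-\frac{\mathcal M^4}{32\pi^2}\left(\ln\frac{\mathcal M^2}{\Lambda^2}-\frac32\right).
$$

With $\ell\equiv\ln(\Lambda/M_3)$, the potential at $\chi=0$ becomes

$$
\begin{aligned}
V_{\rm eff}={}&V_H-\frac{\mu_\Phi^2+m_\chi^2}{4}v_\phi^2x+\frac{\lambda_\Phi(\Lambda)}{8}v_\phi^4x^2-\frac{M_3^4}{32\pi^2}x^2\Big(\ln x-2\ell-\frac32\Big)\\
&-\frac{y_3^2M_3^2}{8\pi^2}\,x\,(\ln x-2\ell-1)|H|^2 .
\end{aligned}\tag{3}
$$

We fix the two mass parameters so that the vacuum lies at $x=1$ and $v=246$ GeV. This involves the usual electroweak tuning of a high-scale seesaw. We neglect the SM running of the couplings.

Differentiating Eq. (3) twice at $H=0$ gives

$$
\frac{\partial^2V_{\rm eff}}{\partial x^2}=\frac{M_3^4}{16\pi^2}(2\tilde\ell-\ln x),\qquad
\tilde\ell\equiv\ell+\frac{8\pi^2\lambda_\Phi(\Lambda)}{f_3^4}.\tag{4}
$$

Since $x\simeq1+2\phi/v_\phi$, the potential contains $\frac12m_\phi^2\phi^2+A\phi|H|^2$ with

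$$
m_\phi^2=\frac{\tilde\ell M_3^4}{2\pi^2v_\phi^2},\qquad A=\frac{\ell\,y_3^2M_3^2}{2\pi^2v_\phi}.\tag{5}
$$

The dimensionless coupling of $\phi$ to the SM is therefore

$$
\kappa\equiv\frac{A}{m_\phi}=\frac{\ell\,y_3^2}{\pi\sqrt{2\tilde\ell}} .\tag{6}
$$

All powers of $v_\phi$ and $M_3$ have cancelled. This is the property that makes Majorogenesis possible.

If $\lambda_\Phi(\Lambda)\ge0$, then $\tilde\ell\ge\ell$. By Eq. (4) the potential is convex in $x$ up to $\sqrt2|\Phi|=v_\phi\Lambda/M_3\gg M_P$, so the vacuum is stable in the $\Phi$ direction. We call $\lambda_\Phi(\Lambda)=0$, or $\tilde\ell=\ell$, the *flat boundary condition*. Both singlet quartic couplings are then purely radiative.

### 2.2 Decaying dark matter

We compute the Majoron widths up to corrections of order $m_\chi^2/M^2$.

Integrating out the RH neutrinos gives, for each light neutrino of mass $m_k$ and up to a phase,

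$$
\mathcal L\supset\frac{i\,m_k}{v^2v_\phi}\,\chi\,(\nu_kH^0-e_kH^+)^2+\text{h.c.}
$$

For $m_\chi\gg v$, final states with additional bosons matter [17]. We count them with the Goldstone equivalence theorem, shifting $H^0\to v/\sqrt2+H^0$. Let $s_{12}$ be the squared invariant mass of the lepton pair. The squared amplitudes below are summed over spins and channels, and include identical-particle factors.

| Number of bosons | 0 | 1 | 2 |
|---|---|---|---|
| Squared amplitude in units of $m_k^2s_{12}/v_\phi^2$ | $1$ | $12/v^2$ | $24/v^4$ |
| Phase-space average of $s_{12}/m_\chi^2$ | $1$ | $1/3$ | $1/6$ |
| Phase-space volume | $1/(8\pi)$ | $m_\chi^2/(256\pi^3)$ | $m_\chi^4/(24576\pi^5)$ |

Multiplying each column, summing and dividing by $2m_\chi$ gives

$$
\Gamma_\nu=\frac{m_\chi\sum_km_k^2}{16\pi v_\phi^2}\Big(1+u+\frac{u^2}{12}\Big),\qquad u\equiv\frac{m_\chi^2}{8\pi^2v^2}.\tag{7}
$$

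We use the masses $(0,\,8.6,\,50)$ meV, which minimize $\sum m_k^2$ for the measured splittings.

At one loop the Majoron also has a pseudoscalar coupling to each quark, of magnitude $m_q\,{\rm tr}(Y^\dagger Y)/(32\pi^2v_\phi)$ [18]. The charged-lepton couplings are bounded by the same expression with the lepton mass. We write the resulting width as

$$
\Gamma_F=\frac{3m_\chi m_F^2}{8\pi v_\phi^2}\left(\frac{y_1^2+y_2^2+y_3^2}{32\pi^2}\right)^2 .\tag{8}
$$

At the TeV scale the top quark dominates, through the operator $\chi\,\overline Q\tilde Ht_R$. Emitting either Higgs component in place of the VEV adds a fraction $2\cdot(2/v^2)\cdot\frac13\cdot m_\chi^2/(32\pi^2)=u/3$. Hence

$$
m_F^2\simeq m_t^2\,(1+u/3),\tag{9}
$$

where we use the running mass $m_t=150$ GeV. At $m_\chi=100$ GeV we have instead

$$
m_F^2\simeq m_b^2+m_c^2+\frac{m_\tau^2}{3}+\frac{\alpha_s^2m_\chi^2}{12\pi^2}\simeq11\ {\rm GeV}^2,
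$$

where the last term accounts for $\chi\to gg$ through the top loop.

We require

$$
\tau_\chi\equiv(\Gamma_\nu+\Gamma_F)^{-1}\ge5\times10^{28}\ {\rm s}.\tag{10}
$$

This applies the upper end of the range in Ref. [6] to the total width. It is conservative, since the limits on the neutrino line [19] are weaker.

Equations (7) and (10) bound the mass independently of production. For $v_\phi\le M_P$ they give $m_\chi(1+u+u^2/12)\le1.5\times10^6$ GeV, that is,

$$
m_\chi\lesssim12\ {\rm TeV}.\tag{11}
$$

The light-neutrino mass matrix is a sum of three rank-one matrices, with norms $y_i^2v^2/(2M_i)$. The triangle inequality for the trace norm gives $\sum_km_k\le\sum_iy_i^2v^2/(2M_i)$. The $N_3$ term will be below $10^{-7}$ eV, so

$$
y_1^2+y_2^2\ge\frac{2M\sum_km_k}{v^2}=1.94\times10^{-12}\,\frac{M}{\rm TeV}.\tag{12}
$$

Equality holds when $N_1$ and $N_2$ each couple to one light mass eigenstate, and we adopt this case.

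A TeV-scale Majoron thus requires the following:

1. The VEV is large, $v_\phi\gtrsim7\times10^{16}$ GeV at $m_\chi=1$ TeV.
2. The two RH neutrinos responsible for the observed masses are light, by Eqs. (8) and (12).
3. The third has a small Dirac coupling $y_3$.

There is no corresponding bound on $M_3$, because Eq. (8) does not contain $f_3$. The condition $f_i\lesssim10^{-10}$ imposed in Ref. [5] need not hold for $N_3$.

## 3 Dark Matter Creation: Radiative Majorogenesis

### 3.1 The missing channel

For $m_\phi>2m_\chi$ and $m_\phi\gg v$, the radial mode has the partial widths

$$
\Gamma_\chi\equiv\Gamma_{\phi\to\chi\chi}=\frac{\beta\,m_\phi^3}{32\pi v_\phi^2},\qquad
\Gamma_H\equiv\Gamma_{\phi\to HH^\dagger}=\frac{\kappa^2m_\phi}{8\pi},\tag{13}
$$

where $\beta=(1-4m_\chi^2/m_\phi^2)^{1/2}$. The first follows from the vertex $(\phi/v_\phi)[(\partial\chi)^2-m_\chi^2\chi^2]$, whose on-shell amplitude has magnitude $m_\phi^2/v_\phi$. The second sums $A^2/(32\pi m_\phi)$ over the four real Higgs components.

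At tree level, the only other two-body channels are $N_1N_1$ and $N_2N_2$. When they are open, their combined width is

$$
\Gamma_N=\frac{M^2m_\phi}{8\pi v_\phi^2}\Big(1-\frac{4M^2}{m_\phi^2}\Big)^{3/2}\lesssim0.2\,\Gamma_\chi .\tag{14}
$$

The loop-induced width has no such bound. Equations (5) and (13) give

$$
\frac{\Gamma_H}{\Gamma_\chi}=\frac{16}{\beta}\Big(\frac{\ell}{\tilde\ell}\Big)^2\Big(\frac{y_3}{f_3}\Big)^4,
$$

which contains no loop factor. In all our examples $\Gamma_N<10^{-8}\,\Gamma_H$. We therefore drop $\Gamma_N$ and define $B=\Gamma_\chi/(\Gamma_\chi+\Gamma_H)$.

A misaligned TeV-scale Majoron with such a large VEV would overclose the universe. We avoid this by assuming that the Hubble rate $\mathcal H$ during inflation satisfies

$$
\mathcal H_{\rm inf}<\tfrac23m_\chi .\tag{15}
$$

The Majoron then oscillates during inflation, and its energy density falls as $a^{-3}$. Forty e-folds reduce its energy fraction by $e^{-120}\sim10^{-52}$, while $10^{-21}$ would suffice. The initial angle needs no tuning, and there are no large-scale isocurvature fluctuations. Equation (15) allows reheating temperatures up to

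$$
T_R\simeq2\times10^{10}\,(m_\chi/{\rm TeV})^{1/2}\ {\rm GeV}.\tag{16}
$$

We also assume that the inflaton decays only into SM particles. There are two limits in which the Majoron abundance is independent of $T_R$:

**(I)** The field $\phi$ starts at its minimum and is produced by the thermal bath.

**(II)** The field $\phi$ starts displaced and dominates the universe before it decays.

In both, the observed abundance corresponds to $m_\chi Y_\chi=4.37\times10^{-10}$ GeV, where $Y=n/s$ is the number density divided by the entropy density.

### 3.2 (I): Higgs fusion in the thermal bath

The production chain is $HH^\dagger\to\phi\to\chi\chi$. With Maxwell–Boltzmann statistics, the distribution $F$ of $\phi$ at fixed comoving momentum and the Majoron yield obey

$$
\frac{dF}{dt}=\frac{m_\phi}{E}\Big[\Gamma_He^{-E/T}-(\Gamma_H+\Gamma_\chi)F\Big],\qquad
\frac{dY_\chi}{dt}=\frac{2\Gamma_\chi}{s}\int\!\frac{d^3p}{(2\pi)^3}\frac{m_\phi}{E}F .
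$$

The unknown $F$ cancels in the combination

$$
\frac{d}{dt}(Y_\chi+2BY_\phi)=\frac{2B\Gamma_H}{s}\,\frac{m_\phi^2T}{2\pi^2}K_1(m_\phi/T).
$$

We integrate using $s=2\pi^2g_*T^3/45$, $\mathcal H=\pi\sqrt{g_*/90}\,T^2/M_P$ and $\int_0^\infty z^3K_1(z)\,dz=3\pi/2$. The result is

$$
Y_\chi=\frac{405\sqrt{10}}{4\pi^4g_*^{3/2}}\,\frac{M_P\,B\,\Gamma_H}{m_\phi^2},\tag{17}
$$

in agreement with Eq. (3.15) of Ref. [7]. Since $K_1(z)<1/z$, a finite $T_R>2m_\phi$ changes it by less than 1%.

Now use $B\Gamma_H=(1-B)\Gamma_\chi$, $g_*=106.75$ and $\beta\simeq1$. Equation (13) gives $m_\phi/v_\phi=2\kappa\sqrt{B/(1-B)}$, so

$$
\frac{\Omega_\chi h^2}{0.12}=(1-B)\frac{m_\chi m_\phi}{\epsilon\,v_\phi^2}=2\sqrt{B(1-B)}\,\frac{\kappa\,m_\chi}{\epsilon\,v_\phi},\qquad\epsilon=6.06\times10^{-24}.\tag{18}
$$

By Eq. (6), the abundance fixes $y_3^2/v_\phi$. The same combination controls the decay width (8). Eliminating it, we find

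$$
\begin{aligned}
\Gamma_F^{-1}&=\frac{4096\pi^3}{3\epsilon^2}\,\frac{\ell^2}{\tilde\ell}\,\frac{m_\chi}{m_F^2}\,\frac{4B(1-B)}{(1+\delta)^2}\\
&=7.6\times10^{26}\,{\rm s}\times\frac{\ell^2}{\tilde\ell}\,\frac{m_\chi\,{\rm GeV}}{m_F^2}\,\frac{4B(1-B)}{(1+\delta)^2},
\end{aligned}\tag{19}
$$

where $\delta=(y_1^2+y_2^2)/y_3^2$.

This relation tells us how to construct viable points. We choose $v_\phi$ large enough to suppress $\Gamma_\nu$, and set $B=1/2$. Equation (18) then gives $m_\phi=2\epsilon v_\phi^2/m_\chi$ and $\kappa=\epsilon v_\phi/m_\chi$. The seesaw parameters follow by inverting Eqs. (5) and (6):

$$
M_3^2=\pi\sqrt{2/\tilde\ell}\;m_\phi v_\phi,\qquad y_3^2=\pi\sqrt{2\tilde\ell}\;\kappa/\ell .\tag{20}
$$

Table 1 lists three solutions, all of which satisfy Eq. (10).

**Table 1.** Points with $\Omega_\chi h^2=0.12$ in scenario (I). Masses and VEVs are in GeV, and times are in seconds.

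| | I-a | I-b | I-c |
|---|---|---|---|
| $m_\chi$ | $10^2$ | $10^3$ | $10^4$ |
| $v_\phi$ | $3\times10^{16}$ | $10^{17}$ | $2\times10^{18}$ |
| $M$ | $10^3$ | $3\times10^3$ | $3\times10^4$ |
| $\tilde\ell$ | $\ell$ (flat) | $0.03$ | $0.004$ |
| $m_\phi$ | $1.09\times10^8$ | $1.21\times10^8$ | $4.85\times10^9$ |
| $M_3$ | $1.97\times10^{12}$ | $1.76\times10^{13}$ | $8.25\times10^{14}$ |
| $\ell$ | $14.0$ | $11.8$ | $8.0$ |
| $y_3^2$ | $2.16\times10^{-9}$ | $3.94\times10^{-11}$ | $4.26\times10^{-11}$ |
| $\Gamma_\nu^{-1}$ | $1.2\times10^{29}$ | $1.1\times10^{29}$ | $8.8\times10^{28}$ |
| $\Gamma_F^{-1}$ | $9.7\times10^{28}$ | $1.1\times10^{29}$ | $1.2\times10^{29}$ |
| $\tau_\chi$ | $5.3\times10^{28}$ | $5.4\times10^{28}$ | $5.1\times10^{28}$ |

The top threshold divides the parameter space. Below it, the flat boundary condition works, as point I-a shows. At the TeV scale, $m_\chi/m_F^2\le0.085\ {\rm GeV}^{-1}$ by Eq. (9). For $\tilde\ell\ge\ell$, Eq. (19) then allows at most about $10^{27}$ s. This is longer than the lifetime at the working point of Ref. [5], but it fails Eq. (10).

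Points I-b and I-c therefore use a negative $\lambda_\Phi(\Lambda)$, which cancels the logarithm in Eq. (4) to 0.25% and 0.05% respectively. Their vacuum is metastable. For $\tilde\ell\ll1$, Eq. (4) gives

$$
V_{\rm eff}\simeq\frac12m_\phi^2\phi^2-\frac{m_\phi^2}{6\tilde\ell v_\phi}\phi^3 .
$$

Measuring $\phi$ in units of $\tilde\ell v_\phi$ and lengths in units of $1/m_\phi$ shows that the bounce action scales as $(\tilde\ell v_\phi/m_\phi)^2>10^{12}$. The thermal exponent scales as $(\tilde\ell v_\phi)^2/(m_\phi T)>10^{11}$. Vacuum decay is negligible, but we must assume that the universe starts in this minimum.

The loop is essential. If production came from thermal $N_{1,2}$ alone, Eqs. (14) and (17) would give $\epsilon v_\phi^2\le0.65\,m_\chi M$. Equations (7), (8) and (12) would then imply $(\Gamma_\nu\Gamma_F)^{-1}\lesssim10^{51}\,{\rm s}^2$ at the TeV scale for every $M$, far below what Eq. (10) requires.

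The other sources are negligible at the points of Table 1:

- Non-resonant $HH^\dagger\to\chi\chi$ and $HH^\dagger\to\phi\phi$ are suppressed by $(m_\phi/v_\phi)^2<10^{-16}$.
- Single-Majoron emission has rate densities at most of order $y_{1,2}^2M^2T^4/v_\phi^2$ and $({\rm tr}\,Y^\dagger Y)^2T^6/v_\phi^2$. The yields are smaller than Eq. (17) by factors of order $y_{1,2}^2M/m_\phi$ and $({\rm tr}\,Y^\dagger Y)^2T_R/m_\phi$.
- The thermal average $\langle|H|^2\rangle=T^2/6$ shifts $\phi$ by $AT^2/(6m_\phi^2)$. Even a sudden shift stores only the energy density $\kappa^2T^4/72$, which adds a fraction $T_R/(5\times10^{17}\,{\rm GeV})$ to the yield.

The condition $T_R>2m_\phi$ is compatible with Eq. (16) at all three points. The radial mode decays when $\mathcal H=\Gamma_H+\Gamma_\chi$, at temperatures $T_d\simeq4.5$, $1.6$ and $20$ TeV, with an energy fraction of about $10^{-7}$ or less. The Majorons become non-relativistic at $T\simeq2m_\chi T_d/m_\phi\gtrsim8$ MeV, so they are cold DM.

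Quantum statistics and the thermal Higgs mass change $\epsilon$ by a factor of order one [7]. This shifts the points in Table 1 according to Eqs. (18) and (19).

### 3.3 (II): Decay of a dominant radial mode

Suppose now that oscillations of $\phi$ dominate the energy density before they decay. At tree level this history is excluded, because Eq. (14) sends most of the energy into Majorons. With the loop, $\Gamma_H\gg\Gamma_\chi$ whenever $y_3\gg f_3$. The radial mode then reheats the SM, and its rare decays produce the DM. We impose the flat boundary condition throughout this subsection.

In the sudden-decay approximation, $\mathcal H(T_d)=\Gamma_H$ gives

$$
T_d=\Big(\frac{90}{\pi^2g_*}\Big)^{1/4}\kappa\sqrt{\frac{m_\phi M_P}{8\pi}} .\tag{21}
$$

The energy density $m_\phi n_\phi$ becomes radiation with $\rho/s=3T_d/4$. Each decay yields $2B$ Majorons on average, with $B\simeq\beta m_\phi^2/(4\kappa^2v_\phi^2)$. Therefore

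$$
Y_\chi=\frac{3BT_d}{2m_\phi}=\frac{3\beta}{8\sqrt{8\pi}}\Big(\frac{90}{\pi^2g_*}\Big)^{1/4}\frac{m_\phi^{3/2}M_P^{1/2}}{\kappa\,v_\phi^2}.\tag{22}
$$

This has the same scaling as the inflaton-decay yield in Ref. [7]. It does not depend on the initial amplitude of $\phi$. For $g_*(T_d)=80$,

$$
\Omega_\chi h^2\simeq0.12\,\beta\Big(\frac{m_\chi}{\rm TeV}\Big)\Big(\frac{m_\phi}{10\,{\rm TeV}}\Big)^{3/2}\Big(\frac{10^{18}\,{\rm GeV}}{v_\phi}\Big)^2\Big(\frac{1.55\times10^{-10}}{\kappa}\Big).\tag{23}
$$

We fix $\kappa$ by the observed abundance and insert $y_3^2=\pi\kappa\sqrt{2/\ell}$ into Eq. (8):

$$
\Gamma_F^{-1}\simeq\frac{8.8\times10^{29}\ {\rm s}}{\beta^2(1+u/3)(1+\delta)^2}\Big(\frac{\ell}{17}\Big)\Big(\frac{\rm TeV}{m_\chi}\Big)^3\Big(\frac{10\,{\rm TeV}}{m_\phi}\Big)^3\Big(\frac{v_\phi}{10^{18}\,{\rm GeV}}\Big)^6 .\tag{24}
$$

Unlike Eq. (19), this lifetime grows rapidly with $v_\phi$. It exceeds the bound (10) for sub-Planckian VEVs, with no cancellation in the singlet quartic coupling. For example, $m_\chi=1$ TeV and $v_\phi=10^{18}$ GeV are allowed throughout $3\ {\rm TeV}\lesssim m_\phi\lesssim25$ TeV. Table 2 gives two explicit points.

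**Table 2.** Points with $\Omega_\chi h^2=0.12$ in scenario (II), with the flat boundary condition. Units are as in Table 1, and $T_d$ is in GeV.

| | II-a | II-b |
|---|---|---|
| $m_\chi$ | $10^3$ | $5\times10^3$ |
| $v_\phi$ | $10^{18}$ | $2\times10^{18}$ |
| $M$ | $3\times10^3$ | $1.5\times10^4$ |
| $m_\phi$ | $10^4$ | $1.5\times10^4$ |
| $\kappa$ | $1.52\times10^{-10}$ | $2.66\times10^{-10}$ |
| $M_3$ | $1.04\times10^{11}$ | $1.81\times10^{11}$ |
| $\ell$ | $17.0$ | $16.4$ |
| $y_3^2$ | $1.64\times10^{-10}$ | $2.91\times10^{-10}$ |
| $B$ | $1.1\times10^{-9}$ | $1.5\times10^{-10}$ |
| $T_d$ | $2.7$ | $5.9$ |
| $\tau_\chi$ | $7.4\times10^{29}$ | $6.6\times10^{28}$ |

The decay occurs long before nucleosynthesis. The Majorons are born with momenta below $5m_\chi$ and are cold. Point II-a exceeds the required lifetime by a factor of 15, which leaves room for the order-one corrections we have neglected.

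The scenario needs $\phi$ to be displaced while $\chi$ is not. Any displacement that respects lepton number is compatible with Eq. (15). As an example, take point II-a with the conformal coupling to gravity, $V\supset\xi R|\Phi|^2$ with $\xi=1/6$. During inflation $R=12\mathcal H_{\rm inf}^2$, and the minimum lies at

$$
\phi=-\frac{12\xi\mathcal H_{\rm inf}^2}{m_\phi^2}v_\phi,\qquad\chi=0 .
$$

If inflation gives way to radiation in a time shorter than $1/m_\phi$, the field is released with the energy fraction

$$
r=24\xi^2\Big(\frac{\mathcal H_{\rm inf}}{m_\phi}\Big)^2\Big(\frac{v_\phi}{M_P}\Big)^2 .
$$

For $\mathcal H_{\rm inf}=300$ GeV we have $r\simeq10^{-4}$ and $T_R\simeq1.5\times10^{10}$ GeV. Domination begins at $T\simeq rT_R\sim10^6$ GeV, far above $T_d$. The coupling $\xi$ affects Eq. (22) only at relative order $\xi v_\phi^2/M_P^2\simeq3\%$.

The decay remains perturbative in this example. A real daughter field with partial width $\Gamma$ is injected at momentum $k\simeq m_\phi/2$, at the rate $2\Gamma n_\phi$ per volume. Equating this to the redshift flux $n_k\mathcal Hk^3/(2\pi^2)$ gives the occupation number

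$$
n_k=\frac{32\pi^2\Gamma n_\phi}{\mathcal Hm_\phi^3},
$$

which decreases with time. For the Majoron it starts at $2\times10^{-4}$. For the Higgs it is $2\times10^{-3}$ at $T\simeq m_\phi$, when the thermal mass first allows the decay. Bose enhancement is therefore negligible.

## 4 Summary and outlook

We have shown that the couplings of the minimal singlet Majoron model suffice to create TeV-scale Majoron DM. A heavy third RH neutrino couples the radial mode to the Higgs doublet with the strength (6), which is not suppressed by $v_\phi$. Equations (19) and (24) give the lifetime that goes with the observed abundance.

In (I), production is purely thermal. It works at 100 GeV with the flat boundary condition. It reaches 10 TeV, close to the production-independent bound (11), at the price of a tuned quartic coupling and a metastable vacuum.

In (II), the radial mode reheats the universe through the same loop. Masses of 1–5 TeV are obtained in a stable vacuum with purely radiative singlet quartic couplings. This scenario needs an initial radial displacement, but the abundance does not depend on its size once $\phi$ dominates.

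Both scenarios can be tested. The lightest neutrino mass is at most $y_3^2v^2/(2M_3)$, which is below $10^{-7}$ eV at all five points. A measurable lightest mass would exclude them. So would observable vacuum tensor modes from inflation, through Eq. (15). Four of the points also lie close to the lifetime limit (10).

Our results are at leading order and assume low-scale inflation. They also assume that Planck-suppressed operators involving $\Phi$ are negligible, which is a strong condition on the ultraviolet theory at these VEVs. We have not calculated the baryon asymmetry. Scenario (I) has two degenerate RH neutrinos and almost no entropy release, so resonant leptogenesis [20] with a small splitting is the natural next step. In scenario (II), the asymmetry would have to survive the dilution from $\phi$ decay or be generated afterwards.
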